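\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\CNOT}{\mathrm{CNOT}}
\newcommand{\CZ}{\mathrm{CZ}}

\title{Subquadratic $T$-count for every CNOT+$T$ unitary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every $n$-qubit unitary generated by CNOT and $T$ gates has an exact, measurement-free Clifford+$T$ circuit with ancillas and $O(n^{1.785})$ $T$ gates. The previous bound was $O(n^2)$, which is optimal for circuits without Hadamard gates. Thus Hadamard gates lower the $T$-count of almost every diagonal third-level gate by a polynomial factor. This answers a question of Mazumder on the optimality of Hadamard-free circuits in the negative, and a polynomial gap occurs even without ancillas. We also prove that the worst-case $T$-count is $o(n^2)$ exactly when the number of ancillas is superlinear. The main technical step is to write every cubic Boolean function as a quadratic form in $O(n^{1.785})$ fixed products of two parities.
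\end{abstract}

\noindent\textbf{Use of artificial intelligence:} This manuscript, including its proofs, was produced by an AI system.

\section{Introduction}\label{sec:intro}

Let $\omega=e^{i\pi/4}$. A \emph{Clifford+$T$ circuit} is built from the Hadamard gate $H$, the gates $X$, $\CNOT$ and $S=\operatorname{diag}(1,i)$, and the gate $T=\operatorname{diag}(1,\omega)$. Its \emph{$T$-count} is its number of $T$ gates, a standard measure of cost in fault-tolerant quantum computation. The circuit is \emph{Hadamard-free} if $H$ does not occur in it. Up to a global phase and a final circuit of $X$ and $\CNOT$ gates, the unitaries of $n$-qubit Hadamard-free circuits form the group $\cD_n$ of diagonal gates in the third level of the Clifford hierarchy.

A circuit \emph{implements $U$ with $a$ ancillas} if, up to a global phase, it maps $\ket\psi\ket{0^a}$ to $(U\ket\psi)\ket{0^a}$ for every $\ket\psi$. Let $\tau_a(U)$ be the least $T$-count of such a circuit, and let $\tau(U)=\min_a\tau_a(U)$. For $U\in\cD_n$, let $\delta(U)$ be the least $T$-count of a Hadamard-free circuit that implements $U$ with any number of ancillas.

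By definition, $\tau(U)\le\delta(U)$. Amy and Mosca~\cite{AM} identified the Hadamard-free $T$-count with the distance from a word to a punctured Reed--Muller code, and left open the role of Hadamard gates and ancillas. Mazumder~\cite[Section 4]{Maz} asked specifically whether $\tau(U)=\delta(U)$ for every $U\in\cD_n$. Equality would show that the optimizers based on Reed--Muller decoding and symmetric tensor decomposition~\cite{AM,HC,Van,KGP} minimize the right quantity on these gates.

Gosset, Kliuchnikov, Mosca and Russo~\cite{GKMR} showed that, without ancillas, Hadamard gates do not improve on seven $T$ gates for the doubly controlled $Z$ gate. Mazumder reports that they do not help in several classes of circuits, including those with at most two internal Hadamard gates~\cite{Maz}. Measurements and feed-forward are known to save constant factors~\cite{Jones,Gidney}, but they lie outside this model.

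For the worst case, Amy and Mosca derived the bound $O(n^2)$ from the covering radius estimates of Cohen and Litsyn~\cite{CL}. Campbell and Howard~\cite{CH} and Vandaele~\cite{Van} gave efficient algorithms reaching $n^2/2+O(n)$. The sphere-covering bound shows that quadratic growth is unavoidable for $\delta$. Table~\ref{tab:comparison} lists these bounds.

\begin{table}[tb]
\centering\small
\begin{tabular}{@{}lccl@{}}
\toprule
Source & Hadamard gates & Ancillas & Worst-case $T$-count\\
\midrule
Amy--Mosca \cite{AM} & no & $0$ & $O(n^2)$\\
Campbell--Howard \cite{CH} & no & $0$ & $\le n^2/2+O(n)$\\
Vandaele \cite{Van} & no & $0$ & $\le n(n+1)/2+1$\\
Sphere-covering bound & no & any number & $\ge n^2/6-O(n)$\\
Theorem~\ref{thm:main} & yes & $O(n^{1.785})$ & $O(n^{1.785})$\\
\bottomrule
\end{tabular}
\caption{Bounds for gates in $\cD_n$. All circuits are exact and measurement-free.}
\label{tab:comparison}
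\end{table}

We know of no earlier subquadratic bound, even with measurements. Our main result gives one, and so separates $\tau$ from $\delta$.

\begin{theorem}\label{thm:main}
Every $U\in\cD_n$ satisfies
\[
 \tau(U)=O(n^{1.785}),
\]
whereas $\delta(U)\ge n^2/6-O(n)$ for all but a $2^{-n}$ fraction of $U\in\cD_n$. Moreover, for every sufficiently large $N$ there is a gate $U'\in\cD_N$ with
\[
 \tau_0(U')\le 21N<N^{1.12}\le\delta(U').
\]
\end{theorem}

The upper bound applies in particular to the preparation of any $3$-uniform hypergraph state. It also applies to the oracle $\ket{x,b}\mapsto\ket{x,b+q(x)}$ of any quadratic map $q:\FF_2^n\to\FF_2^n$, since Hadamard gates conjugate this oracle into $\cD_{2n}$.

Our second result determines how many ancillas a subquadratic bound requires.

\begin{theorem}\label{thm:tradeoff}
Let $M(n,a)=\max_{U\in\cD_n}\tau_a(U)$. Then
\begin{align*}
 M(n,a)&=O\bigl(n^2(n/a)^{0.27}\bigr)&&\text{for } n\le a\le n^{1.785},\\
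 M(n,a)&=\Omega\Bigl(\frac{n^3}{n+a}+n^{3/2}\Bigr)&&\text{for all } a\ge0.
\end{align*}
In particular, $M(n,a(n))=o(n^2)$ if and only if $a(n)/n\to\infty$.
\end{theorem}

For circuits with $h$ Hadamard gates, Vandaele~\cite{Van} proved the bound $(n+1)(n+2h)/2+1$, without ancillas. If ancillas and measurements are allowed, this too can be lowered by a polynomial factor.

\begin{corollary}\label{cor:general}
The unitary of any $n$-qubit Clifford+$T$ circuit with $h$ Hadamard gates can be implemented exactly with $O\bigl((n+h)\,n^{0.785}\bigr)$ $T$ gates, using ancillas, Pauli measurements and classically controlled Clifford gates.
\end{corollary}

We do not determine the exponent of the worst-case $T$-count, which lies between $3/2$ and $1.785$. Our circuits can be constructed in polynomial time, but their constants are large. The lower bound on $\delta$ is by counting, so we do not obtain a small explicit gate with $\tau<\delta$.

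\subsection{Methods and technical contribution}

Apart from $O(n)$ $T$ gates, the task is to apply the phase $(-1)^{g(x)}$ for a cubic polynomial $g$ over $\FF_2$~\cite{CH}. Linear maps and quadratic phases are Clifford operations, and a product of two bits costs $O(1)$ $T$ gates. One therefore wants to evaluate $g$ with few multiplications; see~\cite{MSCRD}.

The classical method computes all monomials of at most half the degree and writes $g$ as a quadratic form in them. Versions of it appear in~\cite{Nec,BPP,Lov}, and related square-root savings underlie the $T$-count bounds for table lookup and state preparation in~\cite{LKS,GKW}. For even degree $d$ the method uses $O(n^{d/2})$ products, which matches the counting bound. For degree three one has to round up, and it uses order $n^2$ products.

This loss is real for formal polynomials. A circuit for a formal cubic can be homogenized at a constant-factor cost~\cite{Str}, and counting then shows that most cubics need order $n^2$ multiplications. Homogenization does not apply to Boolean functions, for which $x^2=x$; see the discussion in~\cite{BF}. We exploit this difference.

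Consider the three polynomials
\[
 \mathbf u=u_{00}+u_{10}\xi+u_{01}\eta+u_{11}\xi\eta,\qquad
 \mathbf y=y_0+y_1\xi,\qquad
 \mathbf w=w_0+w_1\eta
\]
in $\FF_2[\xi,\eta]$. Squaring $\mathbf u$ doubles its exponents and leaves its coefficients unchanged. Hence the sixteen coefficients of
\[
 (\mathbf u\mathbf y)(\mathbf u\mathbf w)=\mathbf u^2\,\mathbf y\,\mathbf w
\]
are exactly the sixteen products $u_{ij}y_kw_l$. Yet $\mathbf u\mathbf y$ has only six coefficients, although there are eight products $u_{ij}y_k$, and likewise for $\mathbf u\mathbf w$. With logarithmically many indeterminates, this saving becomes a power of $n$.

Section~\ref{sec:cover} proves the resulting statement about Boolean functions, and Section~\ref{sec:circuits} converts it into quantum circuits. The lower bounds use standard counting methods and are proved in Appendix~\ref{sec:counting}.

\section{Preliminaries}\label{sec:prelim}

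This section fixes notation and records the standard facts that we use.

\subsection{Phase polynomials}

A \emph{parity} is a linear form over $\FF_2$. Inside an exponent of $\omega$, we read its value as the integer $0$ or $1$. For a set $I$ of indices,
\begin{equation}\label{eq:parity}
 \bigoplus_{i\in I}x_i\equiv\sum_{i}x_i-2\sum_{i<j}x_ix_j+4\sum_{i<j<k}x_ix_jx_k\pmod 8,
\end{equation}
where all indices range over $I$. This follows by expanding $\frac12\bigl(1-\prod_{i\in I}(1-2x_i)\bigr)$.

\begin{definition}
The group $\cD_n$ consists of the gates $U_f\ket x=\omega^{f(x)}\ket x$ with
\begin{equation}\label{eq:weighted}
 f(x)=\sum_i l_ix_i+2\sum_{i<j}q_{ij}x_ix_j+4\sum_{i<j<k}c_{ijk}x_ix_jx_k,
\end{equation}
where $l_i\in\ZZ/8$, $q_{ij}\in\ZZ/4$ and $c_{ijk}\in\ZZ/2$.
\end{definition}

The gate $U_f$ determines these coefficients, since a function $\{0,1\}^n\to\ZZ/8$ has a unique multilinear expansion. When a Hadamard-free circuit acts on $\ket x$, every wire carries a parity of $x$ or its complement. By \eqref{eq:parity}, the circuit therefore acts as $\ket x\mapsto\omega^{f(x)}\ket{\pi(x)}$ up to a global phase, with $f$ as in \eqref{eq:weighted} and $\pi$ an invertible affine map.

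For a Boolean function $g$, write $P_g\ket x=(-1)^{g(x)}\ket x$. If $g$ is a quadratic form, then $P_g$ is a product of $Z$ and $\CZ$ gates, which can be built from $\CNOT$ and $S$.

\subsection{Reduction to cubic phases}

For a parity $\lambda$, the phase $\omega^{\pm\lambda(x)}$ costs at most one $T$ gate and no ancillas. Indeed, if $\lambda\ne0$, we move $\lambda$ onto a wire with $\CNOT$ gates, apply $T$ or $T^{-1}=S^3T$, and undo the $\CNOT$ gates. For any bits $x,y,z$,
\begin{align}
 2xy&=x+y-(x\oplus y),\label{eq:two}\\
 4xyz&=x+y+z-(x\oplus y)-(x\oplus z)-(y\oplus z)+(x\oplus y\oplus z).\label{eq:three}
\end{align}
So for any parities $\lambda,\lambda',\lambda''$, the phases $\omega^{2\lambda\lambda'}$ and $(-1)^{\lambda\lambda'\lambda''}$ cost at most three and seven $T$ gates, respectively. These circuits use neither ancillas nor Hadamard gates.

The next lemma is a weak form of~\cite[Theorem 2]{CH}.

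\begin{lemma}\label{lem:cubic}
Every $U\in\cD_n$ factors as $U=LP_g$, where $g=\sum_{i<j<k}g_{ijk}x_ix_jx_k$ over $\FF_2$, and $L\in\cD_n$ has a Hadamard-free circuit with at most $4n$ $T$ gates and no ancillas. In particular, $\tau_0(U)=O(n^2)$.
\end{lemma}

\begin{proof}
Let $U=U_f$, and let $\lambda_i$ be the parity of those $x_j$ for which $j>i$ and $q_{ij}$ is odd. By \eqref{eq:parity}, the function $f-\sum_i2x_i\lambda_i$ has the form \eqref{eq:weighted} with every $q_{ij}$ even. Its cubic terms define $g$. Its quadratic terms give $\CZ$ gates, and its linear terms cost at most $n$ $T$ gates. The terms $2x_i\lambda_i$ cost at most $3n$ more by \eqref{eq:two}.

For the last statement, write $g=\sum_{i<j}x_ix_j\lambda_{ij}$ with parities $\lambda_{ij}$, and use \eqref{eq:three}.
\end{proof}

\subsection{Counting bounds}

Part (i) below is the sphere-covering bound. Part (ii) counts the normal forms of~\cite{GKMR}, as in~\cite{LKS}. Part (iii) follows the postselection method of~\cite{BCHK,GKW}. Proofs are in Appendix~\ref{sec:counting}.

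\begin{lemma}\label{lem:counting}
The following bounds hold.
\begin{enumerate}
\item[\textup{(i)}] All but a $2^{-n}$ fraction of $U\in\cD_n$ satisfy $\delta(U)>\frac16(n-1)(n-2)-1$.
\item[\textup{(ii)}] With $N=n+a$, we have $(2N+1)M(n,a)+2N^2+3N\ge\binom n3$.
\item[\textup{(iii)}] Uniformly in $a$, we have $M(n,a)\ge(3^{-1/2}-o(1))\,n^{3/2}$.
\end{enumerate}
\end{lemma}

\section{Cubic functions as quadratic forms in few products}\label{sec:cover}

In this section, an equality between Boolean expressions means equality as functions.

\begin{definition}\label{def:cover}
A \emph{product} is a function $z=\lambda\lambda'$, where $\lambda$ and $\lambda'$ are parities. A list of products $z_1,\dots,z_m$ \emph{covers} a Boolean function $g$ if there is a quadratic form $Q$ on $\FF_2^m$ such that
\[
 g(x)=Q\bigl(z_1(x),\dots,z_m(x)\bigr)\qquad\text{for all }x.
\]
\end{definition}

The functions covered by a fixed list form a vector space. Covering is also preserved when parities, possibly zero, are substituted for the variables.

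\begin{theorem}\label{thm:cover}
There is a constant $c\ge1$ with the following property. For all integers $1\le d\le n$, some list of at most $c\,n\,d^{0.785}$ products covers every trilinear form
\[
 F:\FF_2^d\times\FF_2^n\times\FF_2^n\longrightarrow\FF_2 .
\]
\end{theorem}

The proof has three steps. First, multiplying two polynomials of low individual degree takes only three products per coefficient of the result (Lemma~\ref{lem:interpolation}). Next, the squaring identity from the introduction gives a cover whose size is controlled by a sumset $A+B$ (Lemma~\ref{lem:square}). Finally, we choose $A$ and $B$ to make this sumset small (Lemma~\ref{lem:sets}).

The first step is the usual evaluation and interpolation method.

\begin{lemma}\label{lem:interpolation}
Let $E\subseteq\{0,1,2\}^e$. Let $\mathbf p,\mathbf q$ be polynomials in $e$ indeterminates whose coefficients are parities of $x$. Suppose that, for every $x$, all exponent vectors occurring in $\mathbf p\mathbf q$ lie in $E$. Then there are $3|E|$ products whose $\FF_2$-linear span contains every coefficient of $\mathbf p\mathbf q$.
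\end{lemma}

\begin{proof}
The monomials with exponents in $E$ have degree less than $4$ in each indeterminate. They are therefore linearly independent over $\FF_4$ as functions on $\FF_4^e$. Choose a set $\Gamma\subseteq\FF_4^e$ of $|E|$ points on which their evaluation matrix is invertible. Each coefficient of $\mathbf p\mathbf q$ is then a fixed $\FF_4$-linear combination of the values $\mathbf p(\gamma)\mathbf q(\gamma)$, for $\gamma\in\Gamma$.

Let $1,\zeta$ be a basis of $\FF_4$ over $\FF_2$. For fixed $\gamma$, write $\mathbf p(\gamma)=p_0+p_1\zeta$ and $\mathbf q(\gamma)=q_0+q_1\zeta$, where $p_0,p_1,q_0,q_1$ are parities of $x$. Karatsuba's identity gives
\[
 \mathbf p(\gamma)\mathbf q(\gamma)
 =(1+\zeta)\,p_0q_0+(\zeta+\zeta^2)\,p_1q_1+\zeta\,(p_0+p_1)(q_0+q_1).
\]
Thus each coefficient of $\mathbf p\mathbf q$ is an $\FF_4$-linear combination of the same $3|E|$ products. Both the coefficient and the products take values in $\FF_2$. Applying the $\FF_2$-linear map $\FF_4\to\FF_2$ with $1\mapsto1$ and $\zeta\mapsto0$ gives an $\FF_2$-linear combination.
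\end{proof}

For $A,B\subseteq\ZZ^k$, let $A+B=\{\alpha+\beta:\alpha\in A,\ \beta\in B\}$, with addition over the integers.

\begin{lemma}\label{lem:square}
Let $A,B\subseteq\{0,1\}^k$ be nonempty, and let $d\le|A|^2$. Then some list of at most
\begin{equation}\label{eq:size}
 6\,\Bigl\lceil\frac n{|B|}\Bigr\rceil\,|A|\,|A+B|
\end{equation}
products covers every trilinear form on $\FF_2^d\times\FF_2^n\times\FF_2^n$.
\end{lemma}

\begin{proof}
Let $\ell=\lceil n/|B|\rceil$. Surplus variables can be set to zero, so we may assume that $d=|A|^2$ and $n=\ell|B|$. Index the three groups of variables as
\[
 u_{\alpha,\alpha'}\quad(\alpha,\alpha'\in A),\qquad
 y_{i,\beta},\ w_{i,\beta}\quad(1\le i\le\ell,\ \beta\in B).
\]
In $\FF_2[\xi_1,\dots,\xi_k,\eta_1,\dots,\eta_k]$, using multi-index notation, define
\[
 \mathbf u=\sum_{\alpha,\alpha'\in A}u_{\alpha,\alpha'}\,\xi^\alpha\eta^{\alpha'},\qquad
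 \mathbf y_i=\sum_{\beta\in B}y_{i,\beta}\,\xi^\beta,\qquad
 \mathbf w_j=\sum_{\beta\in B}w_{j,\beta}\,\eta^{\beta}.
\]
The exponents of $\mathbf u\mathbf y_i$ lie in $(A+B)\times A$, and those of $\mathbf u\mathbf w_j$ lie in $A\times(A+B)$. Both sets are contained in $\{0,1,2\}^{2k}$. Apply Lemma~\ref{lem:interpolation} to each of these $2\ell$ polynomial products. This gives a list of size \eqref{eq:size} whose linear span contains all their coefficients.

We claim that this list covers every monomial $u_{\alpha,\alpha'}\,y_{i,\beta}\,w_{j,\beta'}$. Fix values in $\FF_2$ for all the variables. Squaring is additive in characteristic two, and $u_{\alpha,\alpha'}^2=u_{\alpha,\alpha'}$, so
\[
 \mathbf u^2=\sum_{\alpha,\alpha'\in A}u_{\alpha,\alpha'}\,\xi^{2\alpha}\eta^{2\alpha'}.
\]
Consequently,
\begin{equation}\label{eq:key}
 (\mathbf u\mathbf y_i)(\mathbf u\mathbf w_j)
 =\sum_{\alpha,\alpha'\in A}\ \sum_{\beta,\beta'\in B}
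 u_{\alpha,\alpha'}\,y_{i,\beta}\,w_{j,\beta'}\ \xi^{2\alpha+\beta}\eta^{2\alpha'+\beta'}.
\end{equation}
The vector $2\alpha+\beta$ determines $\alpha$ and $\beta$, since their entries are the binary digits of its entries. Hence the exponents in \eqref{eq:key} are distinct, and $u_{\alpha,\alpha'}y_{i,\beta}w_{j,\beta'}$ is one of the coefficients of the left-hand side.

Every such coefficient is a fixed bilinear form in the coefficients of $\mathbf u\mathbf y_i$ and those of $\mathbf u\mathbf w_j$. It is therefore a quadratic form in the products on our list. This proves the claim, and the lemma follows by taking linear combinations.
\end{proof}

The choice $A=B=\{0,1\}^k$ with $d=n=4^k$ already gives $6\cdot12^k=6n^{\log_412}$ products, where $\log_412<1.793$. Here the sums $\alpha+\beta$ collide often, while the sums $2\alpha+\beta$ are all distinct. This behavior of high-dimensional sets is familiar from work on sums of dilates~\cite{HP,CPS}. Restricting the Hamming weights gives a slightly better exponent.

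\begin{lemma}\label{lem:sets}
Let $A_r$ and $B_r$ be the sets of vectors in $\{0,1\}^{150r}$ of Hamming weight $9r$ and $25r$, respectively. The ratios $|A_{r+1}|/|A_r|$ are bounded, and for all sufficiently large $r$,
\[
 |B_r|\le|A_r|^2\qquad\text{and}\qquad |A_r+B_r|\le|A_r|^{0.57}\,|B_r|.
\]
\end{lemma}

\begin{proof}
Stirling's formula gives $|A_r|=\Theta(r^{-1/2}e^{\kappa r})$ and $|B_r|=\Theta(r^{-1/2}e^{\sigma r})$, where
\begin{align*}
 \kappa&=150\ln150-9\ln9-141\ln141\in(34.045,\,34.046),\\
 \sigma&=150\ln6-125\ln5\in(67.584,\,67.585).
\end{align*}
The ratios $|A_{r+1}|/|A_r|$ are therefore bounded. The first inequality follows from $\sigma<2\kappa$.

Every element of $A_r+B_r$ lies in $\{0,1,2\}^{150r}$ and has coordinate sum $34r$. The number of such vectors is the coefficient of $s^{34r}$ in $(1+s+s^2)^{150r}$. All coefficients of this polynomial are nonnegative, so evaluating at $s=1/5$ gives
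\[
 |A_r+B_r|\le e^{\mu r},\qquad \mu=34\ln5+150\ln\tfrac{31}{25}<86.988.
\]
The second inequality follows from $\mu-\sigma<19.404<0.57\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Fix $r_0$ so that the inequalities of Lemma~\ref{lem:sets} hold for all $r\ge r_0$. Choose the least $r\ge r_0$ with $|A_r|^2\ge d$, and put $A=A_r$ and $B=B_r$. Since consecutive ratios are bounded, $|A|^2=O(d)$. Hence $|B|=O(n)$, and so $\lceil n/|B|\rceil=O(n/|B|)$. The list in Lemma~\ref{lem:square} then has size
\[
 O\Bigl(n\,|A|\,\frac{|A+B|}{|B|}\Bigr)=O\bigl(n\,|A|^{1.57}\bigr)=O\bigl(n\,d^{0.785}\bigr).\qedhere
\]
\end{proof}

\begin{remark}
For $d=n$, no choice of $A,B$ brings \eqref{eq:size} below $n^{7/4}$. Put $K=|A+B|/|B|$. Pl\"unnecke's inequality (see~\cite{Pet}) gives a nonempty $B'\subseteq B$ with $|B'+A+A|\le K^2|B'|$. This sumset contains the $|A||B'|$ distinct vectors $2\alpha+\beta$, so $K\ge|A|^{1/2}$. Thus \eqref{eq:size} is at least $6n|A|^{3/2}\ge6nd^{3/4}$.
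\end{remark}

\section{The circuit construction}\label{sec:circuits}

Suppose that $z_1,\dots,z_m$ cover $g$ with quadratic form $Q$. To apply $P_g$, we can compute the products into $m$ ancillas, apply the Clifford gate $P_Q$ to them, and uncompute. The Hadamard gates occur in the Toffoli gates that compute the products.

For the ancilla-free part of Theorem~\ref{thm:main}, the circuit must work whatever the initial state of the extra qubits. We arrange this with the usual device of running a computation twice on borrowed qubits~\cite{Bar}, followed by a correction.

\subsection{From a cover to a circuit}

\begin{lemma}\label{lem:circuit}
If $g:\FF_2^n\to\FF_2$ is covered by $m$ products, then the $(n+m)$-qubit gate $P_g\otimes I$ satisfies $\tau_0(P_g\otimes I)\le21m$.
\end{lemma}

\begin{proof}
Write $g(x)=Q(z(x))$ with $z=(z_1,\dots,z_m)$. For $x\in\FF_2^n$ and $v\in\FF_2^m$, define
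\[
 V\ket{x,v}=\ket{x,v+z(x)},\qquad C\ket{x,v}=(-1)^{Q(v)}\ket{x,v}.
\]
The gate $C$ is Clifford. Conjugating $V$ by Hadamard gates on the last $m$ qubits gives the diagonal gate with phase $\prod_p(-1)^{v_pz_p(x)}$. Each $v_pz_p(x)$ is a product of three parities, so $V$ costs at most $7m$ $T$ gates by \eqref{eq:three}.

Since $Q$ is a quadratic form, there are parities $\rho_1,\dots,\rho_m$ on $\FF_2^m$ such that
\[
 Q(v+v')+Q(v)=Q(v')+\sum_{p=1}^m\rho_p(v)\,v'_p\qquad\text{for all }v,v'\in\FF_2^m.
\]
Taking $v'=z(x)$, we obtain
\[
 CVCV\ket{x,v}=(-1)^{Q(v+z(x))+Q(v)}\ket{x,v}
 =(-1)^{g(x)}\prod_{p=1}^m(-1)^{\rho_p(v)z_p(x)}\ket{x,v}.
\]
Each $\rho_p(v)z_p(x)$ is again a product of three parities. We cancel these $m$ phases with at most $7m$ further $T$ gates. The result is $P_g\otimes I$, at a total cost of at most $21m$.
\end{proof}

\begin{lemma}\label{lem:blocks}
Let $U\in\cD_n$ and $1\le d\le n$. Let $m=\lfloor c\,n\,d^{0.785}\rfloor$, with $c$ as in Theorem~\ref{thm:cover}. Then the $(n+m)$-qubit gate $U\otimes I$ satisfies
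\[
 \tau_m(U)\le\tau_0(U\otimes I)\le4n+21m\lceil n/d\rceil.
\]
\end{lemma}

\begin{proof}
A circuit for $U\otimes I$ implements $U$ with $m$ ancillas, which gives the first inequality.

For the second, write $U=LP_g$ as in Lemma~\ref{lem:cubic}. Partition $\{1,\dots,n\}$ into $\lceil n/d\rceil$ sets $J$ of size at most $d$. Then $g=\sum_Jg_J$, where
\[
 g_J(x)=F_J\bigl((x_i)_{i\in J},\,x,\,x\bigr),\qquad
 F_J(u,y,w)=\sum_{\substack{i<j<k\\ i\in J}}g_{ijk}\,u_iy_jw_k.
\]
By Theorem~\ref{thm:cover} and substitution, each $g_J$ is covered by $m$ products. Apply Lemma~\ref{lem:circuit} to each $g_J$ in turn, using the same $m$ extra qubits, and then apply $L$.
\end{proof}

These circuits can be found in deterministic polynomial time. Indeed, the sets $A,B$ live in dimension $k=O(\log n)$, so $\FF_4^{2k}$ has polynomial size. The interpolation points and the forms $Q$ are then obtained by linear algebra.

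\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:tradeoff}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:blocks} with $d=n$ gives $\tau(U)=O(n^{1.785})$. The lower bound on $\delta$ is Lemma~\ref{lem:counting}(i).

Given a large $N$, let $n$ be the largest integer with $n+cn^{1.785}\le N$. Then $n=\Theta(N^{1/1.785})$. Choose $U\in\cD_n$ as in Lemma~\ref{lem:counting}(i), and let $U'=U\otimes I\in\cD_N$. Lemma~\ref{lem:blocks} gives
\[
 \tau_0(U')\le4n+21cn^{1.785}\le21N.
\]
A Hadamard-free circuit for $U'$ also implements $U$, if the last $N-n$ qubits are treated as ancillas. Therefore
\[
 \delta(U')\ge\delta(U)=\Omega(n^2)=\Omega(N^{2/1.785}).
\]
Since $2/1.785>1.12$, this exceeds $N^{1.12}$ for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
Let $n\le a\le n^{1.785}$. If $a<cn$, the upper bound follows from Lemma~\ref{lem:cubic}. Otherwise put
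\[
 d=\bigl\lfloor(a/(cn))^{1/0.785}\bigr\rfloor.
\]
Then $1\le d\le n$ and $cnd^{0.785}\le a$. Lemma~\ref{lem:blocks} gives $M(n,a)=O(n^2d^{-0.215})$, and the upper bound follows because $0.215/0.785>0.27$.

For the lower bound, Lemma~\ref{lem:counting}(iii) supplies the term $n^{3/2}$. If $n+a\ge n^{3/2}/5$, then $n^3/(n+a)\le5n^{3/2}$, and we are done. Otherwise, with $N=n+a$,
\[
 \binom n3-2N^2-3N\ge\Bigl(\frac16-\frac2{25}-o(1)\Bigr)n^3,
\]
so Lemma~\ref{lem:counting}(ii) gives $M(n,a)=\Omega(n^3/(n+a))$.

Finally, $M(n,a)$ is nonincreasing in $a$, so the upper bound gives $M(n,a(n))=o(n^2)$ whenever $a(n)/n\to\infty$. If $a(n)/n$ is bounded along a subsequence, the lower bound is $\Omega(n^2)$ along that subsequence.
\end{proof}

\begin{remark}
The same saving holds in every fixed odd degree $2e+1\ge3$. Let $y(x)$ list the $O(n^e)$ monomials of degree at most $e$, including $1$. It can be computed into ancillas, and later erased, with $O(n^e)$ Toffoli gates. Up to a constant term, a Boolean polynomial $g$ of degree $2e+1$ equals $F(x,y(x),y(x))$ for a trilinear form $F$. Theorem~\ref{thm:cover} and Lemma~\ref{lem:circuit} then give $\tau(P_g)=O(n^{e+0.785})$. The half-degree method gives $O(n^{e+1})$.
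\end{remark}

\subsection{Proof of Corollary~\ref{cor:general}}

We use the Hadamard gadget of~\cite{BJS} and postpone its corrections, as in~\cite{HC,Van}.

\begin{proof}[Proof of Corollary~\ref{cor:general}]
Cut the circuit into at most $1+h/n$ consecutive pieces, each with at most $n$ Hadamard gates. It suffices to implement each piece with $O(n^{1.785})$ $T$ gates, so assume that $h\le n$.

Replace the $j$-th Hadamard gate as follows. Take a new ancilla in the state $\ket+$, and apply $\CZ$ and then a swap to it and the data qubit. Measure the ancilla in the $X$ basis. If the outcome is $s_j\in\{0,1\}$, the data qubit has undergone $X^{s_j}H$, so we correct it with $X^{s_j}$. Write $\Pi_j$ for the projector onto this outcome and $X_j$ for the gate $X$ on this data qubit, and put $K_j=X_j^{s_j}\Pi_j$.

For given outcomes, the whole procedure applies the operator
\[
 E_{h+1}K_hE_h\cdots K_1E_1,
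\]
where the $E_j$ are Hadamard-free circuits on $n+h\le2n$ qubits. Let $W_j=E_{h+1}\cdots E_{j+1}$ for $0\le j\le h$. The operator above equals
\[
 (W_hK_hW_h^\dagger)\cdots(W_1K_1W_1^\dagger)\,W_0.
\]
Since $W_j$ does not act on the $j$-th ancilla, $W_jK_jW_j^\dagger=(W_jX_jW_j^\dagger)^{s_j}\Pi_j$.

The gate $W_jX_jW_j^\dagger$ is Clifford. To see this, note that flipping one bit changes a polynomial of the form \eqref{eq:weighted} by a constant, twice a linear polynomial, and four times a quadratic polynomial, modulo $8$. The corresponding phase is a product of $S$ and $\CZ$ gates, up to a global phase.

We may therefore apply $W_0$ first, and then measure the ancillas in order, with a Clifford correction after each measurement. By Theorem~\ref{thm:main}, the gate $W_0$ costs $O(n^{1.785})$ $T$ gates.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:counting}}\label{sec:counting}

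There are $2^{\binom n3}$ choices for the coefficients $(c_{ijk})$ in \eqref{eq:weighted}, and each occurs equally often in $\cD_n$. Distinct gates $U\in\cD_n$ give non-proportional states $U\ket+^{\otimes n}$, because every such gate is diagonal and fixes $\ket{0^n}$.

\begin{proof}[Proof of \textup{(i)}]
Run a Hadamard-free circuit for $U$ on $\ket x\ket{0^a}$. Each $T$ or $S$ gate acts on a wire carrying $\bigoplus_{i\in I}x_i$ or its complement, for some $I\subseteq\{1,\dots,n\}$. By \eqref{eq:parity}, the $S$ gates contribute no cubic terms modulo $8$. Moreover, $c_{ijk}$ is the number, modulo $2$, of $T$ gates whose set $I$ contains $i,j,k$.

Hence circuits with at most $t$ $T$ gates give at most $2^{nt}$ arrays $(c_{ijk})$, where shorter lists of sets are padded with the empty set. If $t\le\frac1n\binom n3-1$, this is at most a $2^{-n}$ fraction of all arrays.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
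Let $t=M(n,a)$. Up to a phase, $T=\exp(-i\pi Z/8)$. By moving all Clifford gates to the end, an $N$-qubit circuit with at most $t$ $T$ gates can be written, up to a phase, as
\[
 C\prod_{j=1}^t\exp(-i\pi R_j/8),\qquad R_j\in\pm\{I,X,Y,Z\}^{\otimes N},
\]
with $C$ Clifford. Modulo phases, the Clifford group has $2^{N^2+2N}\prod_{j=1}^N(4^j-1)\le2^{2N^2+3N}$ elements. So there are at most $2^{(2N+1)t+2N^2+3N}$ such unitaries up to phase. Each implements at most one element of $\cD_n$, and $|\cD_n|\ge2^{\binom n3}$.
\end{proof}

\begin{proof}[Proof of \textup{(iii)}]
Let $t=M(n,a)$ and $\bra\theta=\bra0+\omega\bra1$. Then
\[
 T=(I\otimes\bra\theta)\,\CNOT\,(I\otimes\ket0).
\]
Take a circuit for $U\in\cD_n$ with $a$ ancillas and at most $t$ $T$ gates. Add $t$ new qubits, and replace each $T$ gate by a $\CNOT$ onto a different new qubit. Apply the resulting Clifford circuit to $\ket+^{\otimes n}\ket{0^a}\ket{0^t}$, and contract the original ancillas with $\bra{0^a}$.

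This leaves a scalar multiple of a stabilizer state $\ket\varphi$ on $n+t$ qubits. Contracting the last $t$ qubits with $\bra\theta^{\otimes t}$ recovers $U\ket+^{\otimes n}$ up to a phase. Thus the scalar is nonzero, and $\ket\varphi$ determines $U$.

Up to phase, there are $2^s\prod_{j=1}^s(2^j+1)=2^{s^2/2+O(s)}$ stabilizer states on $s$ qubits~\cite{AG}. Hence
\[
 \tfrac12(n+t)^2+O(n+t)\ge\binom n3,
\]
which gives the bound.
\end{proof}

\end{document}
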